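\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\B}{\sm{0}{0}{0}{1}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the maximum density of the last $2\times 2$ matrix\\ and a counterexample to the monotonicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
	We prove that the asymptotic maximum density of $\B$ in an arbitrary large matrix is $2/e^2$. Yuster proved this value for monotone host matrices and conjectured it in general; it was the only $2\times 2$ case left open. In fact, for every $n$, an $n\times n$ matrix has at most $n^4/(2e^2)$ copies of $\B$, and the extremal limit object is unique. Thus an ordered bipartite $P_4$ has transcendental inducibility, with no restriction on the host. The proof makes no use of a computer.

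	The result confirms the $2\times2$ case of Yuster's conjecture that every monotone matrix attains its asymptotic maximum density in monotone hosts. We show that the conjecture is false in general, by constructing infinitely many counterexamples with four symbols.

\vspace*{3mm}
\noindent
{\bf Keywords:} maximum density; sub-matrix; inducibility; monotone matrix
\end{abstract}

\section{Introduction}

A basic Tur\'an-type question asks how many induced copies of a fixed pattern a large object can contain. For graphs this is the inducibility problem of Pippenger and Golumbic \cite{PG-1975}. Yuster \cite{yuster-2026} recently studied the question for matrices and found that already a $2\times 2$ pattern leads to a transcendental constant, provided that the large matrix is required to be monotone. In this paper we ask whether such a requirement affects the answer. We show that it does not for $2\times 2$ patterns, and that it does for some larger ones. Related work is discussed in Subsection \ref{subsec:related}. We begin with the definitions, which follow \cite{yuster-2026}.

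Let $H$ be an $h\times h$ matrix and $M$ an $n\times n$ matrix. A {\em copy} of $H$ in $M$ is a choice of $h$ rows and $h$ columns of $M$ which, taken in their original order, induce $H$. The {\em density} $d(H,M)$ is the number of copies divided by $\binom{n}{h}^2$. Write $f(H,n)$ for the largest density of $H$ in an $n\times n$ matrix. This sequence is nonincreasing, and its limit $f(H)$ is the {\em asymptotic maximum density} of $H$. A matrix over $\{0,1,2,\ldots\}$ is {\em monotone} if all its rows and columns are nondecreasing. For a monotone $H$, define $f^*(H)$ in the same way as $f(H)$, allowing only monotone $M$ over the symbol set of $H$. Clearly $f^*(H)\le f(H)$.

\begin{conjecture}[Yuster \cite{yuster-2026}]\label{conj:monotone}
	Every monotone matrix $H$ satisfies $f(H)=f^*(H)$.
\end{conjecture}

Up to reversing rows or columns, transposing, and renaming symbols, there are seven $2\times2$ matrices. Yuster determined $f(H)$ for six of them. For the seventh he proved
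$$
0.2706\ldots=\frac{2}{e^2}=f^*(\B)\le f(\B)\le 0.2717\;,
$$
where the last inequality comes from a flag algebra computation. Our first result closes this gap, with a bound that is valid for every $n$.

\begin{theorem}\label{t:1}
	Every $n\times n$ matrix contains at most $n^4/(2e^2)$ copies of $\B$. Consequently,
	$$
	\frac{2}{e^2}\le f(\B,n)\le \frac{2}{e^2}\left(\frac{n}{n-1}\right)^2 \qquad\text{and}\qquad f(\B)=\frac{2}{e^2}\;.
	$$
\end{theorem}

\begin{table}[ht]
	\centering
	\renewcommand{\arraystretch}{1.4}
	\begin{tabular}{c||c|c|c|c|c|c|c}
		$H$ & $\sm0000$ & $\B$ & $\sm0011$ & $\sm0110$ & $\sm0012$ & $\sm0120$ & $\sm0123$\\
		\hline
		$f(H)$ & $1$ & $\frac{2}{e^2}$ & $\frac12$ & $\frac14$ & $\frac14$ & $\frac14$ & $\frac14$
	\end{tabular}
	\caption{The complete list of $2\times 2$ values. The value for $\B$ is Theorem \ref{t:1}; the others are from \cite{yuster-2026}.}\label{table:1}
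\end{table}

Table \ref{table:1} agrees with the values of $f^*$ found in \cite{yuster-2026}, so we obtain the following.

\begin{corollary}
	Conjecture \ref{conj:monotone} holds for $2\times 2$ matrices.
\end{corollary}

Our proof also shows that the construction of \cite{yuster-2026} is essentially the only extremal one. Let $M^*_n$ be the $n\times n$ $0/1$ matrix whose entry $(i,j)$ is $0$ precisely when $ij\le n^2/e$.

\begin{theorem}\label{t:stability}
	If $M_n$ is an $n\times n$ $0/1$ matrix and $d(\B,M_n)\to 2/e^2$, then $M_n$ and $M_n^*$ differ in $o(n^2)$ entries.
\end{theorem}

\begin{remark}
	The matrix $\B$ represents an ordered bipartite $P_4$. So a four-vertex pattern, with nothing forbidden in the host, has transcendental inducibility and a unique limit object, and this limit object is $0/1$-valued.
\end{remark}

We now turn to Conjecture \ref{conj:monotone} in general. For $k\ge 3$, let $H_k$ be the following monotone matrix of order $h=2k+3$, in which the second and the fifth displayed rows are each repeated $k$ times and the last $h-4$ columns are identical:
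$$
H_k=\begin{pmatrix}
	0&0&1&1&2&\cdots&2\\
	0&0&1&1&3&\cdots&3\\
	0&0&1&3&3&\cdots&3\\
	0&2&3&3&3&\cdots&3\\
	2&2&3&3&3&\cdots&3
\end{pmatrix}.
$$

\begin{theorem}\label{t:2}
	There is $\delta>0$ such that $f(H_k)\ge(1+\delta)f^*(H_k)$ for all sufficiently large $k$. In particular, Conjecture \ref{conj:monotone} is false.
\end{theorem}

The first row and the last column of $H_k$ force the order of its four symbols, so the failure cannot be repaired by renaming them. Our construction does need more than two symbols, and we leave the following open.

\begin{problem}
	Does $f(H)=f^*(H)$ hold for every monotone $0/1$ matrix $H$?
\end{problem}

The rest of the paper is organized as follows. In Section \ref{sec:reduction} we bound the number of copies of $\B$ by a functional of the column sums. In Section \ref{sec:B} we maximize this functional and prove Theorem \ref{t:1}. Theorem \ref{t:stability} is proved in Section \ref{sec:stability}. Theorem \ref{t:2} is proved in Section \ref{sec:counter}, which can be read independently.

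\subsection{Related research}\label{subsec:related}

Most extremal results on matrices concern the number of ones in a matrix that avoids a pattern; see F\"uredi and Hajnal \cite{FH-1992} and Marcus and Tardos \cite{MT-2004}. Maximizing the number of copies of an ordered graph, given the edge density, was studied by Cairncross and Mubayi \cite{CM-2024}. For unordered graphs, many exact inducibility results have been obtained with Razborov's flag algebras \cite{razborov-2007}; see \cite{BGLLPS-2026} for recent ones. To our knowledge, the bound of \cite{yuster-2026} quoted above was the best known for $f(\B)$.

Transcendental answers to extremal problems are rare. Mubayi and Terry \cite{MT-2019} found one for multigraphs, and Li, Liu and Liu recently constructed finite families of hypergraphs with transcendental Tur\'an density (see the account in \cite{LL-2026}). The work closest to ours, besides \cite{yuster-2026}, is that of Kenyon \cite{kenyon-2026} on patterns in binary words. A monotone $0/1$ matrix is encoded by the word that traces the boundary between its zeros and its ones, and Yuster derived $f^*(\B)=2/e^2$ from Kenyon's solution for the pattern $1010$. A general matrix has no such boundary, and our upper bound does not use Kenyon's theorem. The variational problem in Lemma \ref{l:beta} is a limiting case of word problems of the kind he considers; his solution for $11010$ also involves trigonometric functions.

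We borrow three classical ideas. The exchange of two adjacent columns in Lemma \ref{l:sort} is modelled on the Bender--Knuth involution on tableaux \cite{BK-1972}, with a reflected walk in place of their rule. Comparing each row with its left-justified version is the idea behind the Gale--Ryser inequalities \cite{gale-1957,ryser-1957}. The upper bound in Lemma \ref{l:beta} is a standard Bellman function argument.

\section{Reduction to the column sums}\label{sec:reduction}

Replacing every symbol other than $1$ by $0$ destroys no copy of $\B$. So we assume that $M$ is an $n\times n$ $0/1$ matrix, and that it has at least one zero. Let $N(M)$ be the number of copies of $\B$ in $M$, and let $s_j$ be the number of zeros in column $j$.

A {\em profile} is a nonincreasing function $S:[0,1]\to[0,1]$ with positive integral. The profile of $M$ is the step function, with steps of length $1/n$, whose values are $s_1/n,\ldots,s_n/n$ arranged in nonincreasing order. Given a profile $S$, put
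$$
A(y)=\int_0^yS(z)\,dz\,,\qquad c=\frac{A(1)}{2}\,,
$$
and let $p$ be the point with $A(p)=c$. Thus the heaviest $p$-fraction of the columns holds half of the zeros, and $c\le p\le\frac12$. Define also
$$
\bar A=\min\{A,c\}\,,\qquad G=\frac{A-\bar A}{c}\,,\qquad \gamma(y,z)=e^{G(y)-G(z)}\,,\qquad V(y)=\int_y^1\gamma(y,z)^2\,dz\;.
$$
The function $G$ vanishes on $[0,p]$. On $[p,1]$ it is concave, has derivative $S/c$, and rises to $G(1)=1$. The weight $\gamma$ is chosen so that
\begin{equation}\label{e:key}
	\int_0^zS(y)\gamma(y,z)\,dy=\bar A(z)\qquad (0\le z\le 1)\;.
\end{equation}
This is clear for $z\le p$, and for $z>p$ the left side is $e^{-G(z)}\big(c+c(e^{G(z)}-1)\big)=c$. Finally, let
\begin{equation}\label{e:F}
	\F(S)=\Big(2-\frac1e\Big)\int_0^p yS(y)\,dy-\frac12\Big(1-\frac1e\Big)c^2-\frac12\int_0^1\big(y-V(y)\big)S(y)^2\,dy\;.
\end{equation}
The aim of this section is the following bound.

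\begin{theorem}\label{t:reduction}
	If $M$ has profile $S$, then $N(M)\le \F(S)\,n^4$.
\end{theorem}

For a zero in position $(i,j)$, let $r_{ij}$ be the number of zeros to its right. Let $N_0(M)$ be the number of all-zero $2\times2$ sub-matrices, and let
$$
N^+(M)=\sum_{j}\ \sum_{\substack{i<i'\\ M(i,j)=M(i',j)=0}}\max\{r_{ij},r_{i'j}\}\;.
$$
With $r_{ij}$ in place of the maximum, this sum is exactly $N(M)+N_0(M)$. Hence
\begin{equation}\label{e:split}
	N(M)\le N^+(M)-N_0(M)\;.
\end{equation}
We bound the two terms separately. For the first, we may assume that the columns are sorted.

\begin{lemma}\label{l:sort}
	There is a $0/1$ matrix $M'$ with the same profile as $M$ and the same number of zeros in each row, in which $s_1\ge\cdots\ge s_n$, and for which $N^+(M')\ge N^+(M)$.
\end{lemma}
\begin{proof}
	For an integer $0\le\theta<n$, let $K_j(\theta)$ be the number of zeros in column $j$ with $r_{ij}\le\theta$. Then
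	\begin{equation}\label{e:K}
		N^+(M)=\sum_j\sum_{\theta=0}^{n-1}\left[\binom{s_j}{2}-\binom{K_j(\theta)}{2}\right].
	\end{equation}
	Suppose that $s_j<s_{j+1}$. It suffices to interchange these two numbers without changing any row sum or any other column sum, and without decreasing \eqref{e:K}.

	Let $\rho_i$ be the number of zeros in row $i$ to the right of column $j+1$. List the rows that have exactly one zero in columns $j,j+1$, in nondecreasing order of $\rho_i$. They define a walk $0=a_0,a_1,a_2,\ldots$, which steps by $+1$ if that zero is in column $j$ and by $-1$ otherwise. The sequence $|a_0|,|a_1|,\ldots$ is also a walk with steps $\pm1$. Move the zeros of the listed rows between the two columns so that they define this new walk. The old walk ends at $s_j-s_{j+1}$, so $s_j$ and $s_{j+1}$ are interchanged. The row sums, and the values $r_{ij'}$ for $j'\ne j,j+1$, do not change.

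	The zero of a listed row has $\rho_i$ zeros to its right, whichever of the two columns it is in. A row with zeros in both columns has $r_{ij}=\rho_i+1$ and $r_{i,j+1}=\rho_i$. Hence $K_j(\theta)+K_{j+1}(\theta)$ does not change. Before the modification we have
	$$
	K_j(\theta)-K_{j+1}(\theta)=a_{m(\theta)}-m'(\theta)\;,
	$$
	where $m(\theta)$ counts the listed rows with $\rho_i\le\theta$, and $m'(\theta)\ge0$ counts the rows with zeros in both columns and $\rho_i=\theta$. After it, $a_{m(\theta)}$ is replaced by $|a_{m(\theta)}|$. So $|K_j(\theta)-K_{j+1}(\theta)|$ does not increase, and by convexity \eqref{e:K} does not decrease.
\end{proof}

We now pass to integrals. Given a matrix with $s_1\ge\cdots\ge s_n$, let $Z(x,y)$ be the step function on $[0,1]^2$ that indicates its zeros, with $x$ indexing rows and $y$ indexing columns. Then $\int_0^1Z(x,y)\,dx=S(y)$. Put
$$
\ell(x,y)=\int_0^yZ(x,z)\,dz\,,\qquad R(x)=\ell(x,1)\,,\qquad r(x,y)=R(x)-\ell(x,y)\;.
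$$
Note that $\ell(x,y)\le y$ and $r(x,y)\le 1-y$, and that every bounded measurable $\phi$ satisfies
\begin{equation}\label{e:subst}
	\int_0^1Z(x,y)\,\phi(\ell(x,y))\,dy=\int_0^{R(x)}\phi(z)\,dz\;.
\end{equation}
The next two lemmas are applied to different matrices, but these have the same $S$ and the same $R$.

\begin{lemma}\label{l:N0}
	$\displaystyle \frac{N_0(M)}{n^4}\ge\int_0^1\!\int_0^{R(x)}A(z)\,dz\,dx-2c^2+\frac12\int_0^1yS(y)^2\,dy-\frac1{2n}$\,.
\end{lemma}
\begin{proof}
	Permuting columns does not change $N_0$, so assume $s_1\ge\cdots\ge s_n$. If $P_{jj'}$ is the number of rows with zeros in both columns $j$ and $j'$, then $N_0=\sum_{j<j'}\binom{P_{jj'}}{2}$. Setting $P(y,z)=\int_0^1Z(x,y)Z(x,z)\,dx$ and using $P^2\ge 2PS(z)-S(z)^2$, we get
	$$
	\frac{N_0(M)}{n^4}+\frac1{2n}\ge\frac12\iint_{y<z}P(y,z)^2\,dy\,dz\ge\iint Z(x,z)\,\ell(x,z)S(z)\,dx\,dz-\frac12\int_0^1zS(z)^2\,dz\;.
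	$$
	As $S$ is nonincreasing and $\ell\le z$, we have $\ell S(z)\ge A(\ell)-A(z)+zS(z)$. Multiply this by $Z$ and integrate, using \eqref{e:subst} and $\int_0^1SA=2c^2$.
\end{proof}

\begin{lemma}\label{l:Nplus}
	If $s_1\ge\cdots\ge s_n$, then
	$$
	\frac{N^+(M)}{n^4}\le\int_0^1\!\int_0^{R(x)}\Big(A(z)-\Big(2-\frac1e\Big)\bar A(z)\Big)dz\,dx+\frac32\Big(1-\frac1e\Big)c^2+\frac12\int_0^1V(y)S(y)^2\,dy\;.
	$$
\end{lemma}
\begin{proof}
	Let $L(y,\theta)$ be the measure of the set of $x$ with $Z(x,y)=1$ and $r(x,y)>\theta$. On the cell $(i,j)$ we have $r\ge r_{ij}/n$, and therefore
	\begin{align*}
		\frac{N^+(M)}{n^4}&\le\frac12\iiint Z(x,y)Z(x',y)\max\{r(x,y),r(x',y)\}\,dx\,dx'\,dy\\
		&=\int_0^1\!\int_0^{1-y}\Big(S(y)L(y,\theta)-\frac12L(y,\theta)^2\Big)d\theta\,dy\;.
	\end{align*}
	Apply $SL-\frac12L^2\le(S-\nu)L+\frac12\nu^2$ with $\nu=S(y)\gamma(y,y+\theta)$. With the notation $\psi(y,r)=\int_y^{y+r}(1-\gamma(y,z))\,dz\ge0$, this gives
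	\begin{equation}\label{e:dual}
		\frac{N^+(M)}{n^4}\le\iint Z(x,y)\,S(y)\,\psi(y,r(x,y))\,dy\,dx+\frac12\int_0^1V(y)S(y)^2\,dy\;.
	\end{equation}

	Fix $r$. For $y\ge p$, the function $\psi(y,r)$ is nonincreasing in $y$, because $G$ is concave there. For $y\le p$ it equals $\int_0^{y+r}(1-e^{-G(z)})\,dz$, whose derivative in $y$ is at most $1-1/e$. Hence, for $\ell\le y\le 1-r$,
	$$
	\psi(y,r)\le\psi(\ell,r)+\Big(1-\frac1e\Big)\big(\min\{y,p\}-\min\{\ell,p\}\big)\;.
	$$
	Since $S\ge S(y)$ on $[\ell,y]$, it follows that
	$$
	S(y)\psi(y,r)\le S(\ell)\psi(\ell,r)+\Big(1-\frac1e\Big)\big(\bar A(y)-\bar A(\ell)\big)\;.
	$$
	Substitute this in \eqref{e:dual}, with $\ell=\ell(x,y)$ and $r=R(x)-\ell$, and apply \eqref{e:subst}. By \eqref{e:key},
	$$
	\int_0^{R}S(y)\psi(y,R-y)\,dy=\int_0^R\!\int_0^zS(y)(1-\gamma(y,z))\,dy\,dz=\int_0^R\big(A(z)-\bar A(z)\big)dz\;.
	$$
	Also $\iint Z(x,y)\bar A(y)\,dx\,dy=\int_0^1S\bar A=\frac32c^2$. The lemma follows.
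\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reduction}]
	Apply Lemma \ref{l:N0} to $M$, apply Lemma \ref{l:Nplus} to the matrix $M'$ of Lemma \ref{l:sort}, and use \eqref{e:split}. The integrals of $A$ cancel. For the remaining term involving $R$, we have $\int_0^1R=2c$ and
	$$
	\int_0^{R}\bar A\ \ge\ cR-\int_0^p(c-A)=cR-\int_0^pyS(y)\,dy\;.
	$$
	Collecting terms, we obtain $N(M)/n^4\le\F(S)+1/(2n)$. Now replace each entry of $M$ by a constant $j\times j$ block. This multiplies $N(M)$ by $j^4$ and leaves the profile unchanged. Letting $j\to\infty$ removes the error term.
\end{proof}

\section{The maximum density of $\B$}\label{sec:B}

Let $S^*(y)=\min\{1,1/(ey)\}$, the limit of the profiles of $M_n^*$. Theorem \ref{t:1} will follow from Theorem \ref{t:reduction} and the next statement.

\begin{theorem}\label{t:variational}
	Every profile $S$ with $p\ge0.18$ satisfies $\F(S)\le 1/(2e^2)$. Moreover, if $S_n$ are such profiles and $\F(S_n)\to1/(2e^2)$, then $S_n\to S^*$ in $L^1$.
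\end{theorem}

We measure the deviation of $S$ from $S^*$ by the quantities
$$
\tau=\ln(ep)\,,\qquad w=1-\frac cp\,,\qquad \E=\int_p^1\big(y-V(y)\big)\Big(S(y)-\frac cy\Big)^2dy\;,
$$
all of which vanish for $S^*$. For $0\le u\le1$ put $\sigma(u)=1-S(p-pu)$. This function is nonincreasing, takes values in $[0,1]$, and has mean $w$. Let $v=\int_0^1\sigma^2-w^2$ be its variance.

\begin{lemma}\label{l:identity}
	Every profile satisfies
	$$
	\F(S)\le p^2\left[\frac12-\tau(1-w)^2-\frac12\Big(1-\frac1e\Big)w^2-\frac1e\int_0^1u\sigma(u)\,du-\frac{p-V(p)}{2p}\,v\right]-\frac{\E}{2}\;.
	$$
\end{lemma}
\begin{proof}
	On $[p,1]$ we have $V'=2SV/c-1$ almost everywhere. Consequently,
	$$
	(y-V)\Big(\frac{2cS}{y}-\frac{c^2}{y^2}\Big)=2cS-\frac{2c^2}{y}-c^2\Big(\frac Vy\Big)'\;.
	$$
	Integrating, and using $V(1)=0$ and $\int_p^1S=c$, we obtain
	$$
	\int_p^1(y-V)S^2\,dy=\E+2c^2\tau+\frac{c^2V(p)}{p}\;.
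	$$
	On $[0,p]$ we have $V(y)=p-y+V(p)$. Therefore
	$$
	\F(S)=\Big(2-\frac1e\Big)\int_0^pyS-\frac12\Big(1-\frac1e\Big)c^2+\frac12\int_0^p(p-2y)S^2+\frac{V(p)}2\Big(\int_0^pS^2-\frac{c^2}{p}\Big)-c^2\tau-\frac{\E}{2}\;.
	$$
	The substitution $y=p-pu$ gives $\int_0^pS^2-c^2/p=pv$, as well as
	$$
	\int_0^pyS=p^2\Big(\frac12-w+\int_0^1 u\sigma\Big),\qquad
	\frac12\int_0^p(p-2y)S^2=p^2\Big(w-2\int_0^1 u\sigma-\int_0^1\big(\tfrac12-u\big)\sigma^2\Big).
	$$
	Since $c=p(1-w)$, the lemma now follows from
	$$
	\int_0^1(1-2u)\sigma^2=\iint_{u<u'}\big(\sigma(u)^2-\sigma(u')^2\big)\ge\iint_{u<u'}\big(\sigma(u)-\sigma(u')\big)^2=v\;.\qedhere
	$$
\end{proof}

The signs of the last two terms in Lemma \ref{l:identity} are governed by $y-V(y)$, which we bound next.

\begin{lemma}\label{l:V}
	For $p\le y\le 1$ and $G=G(y)$, we have \ $y-V(y)\ge\frac{13p-4}{9}+\big(2p-\frac59\big)G+\frac59\,pG^2$.
\end{lemma}
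\begin{proof}
	By concavity, $G(y+t(1-y))-G\ge t(1-G)$ for $0\le t\le 1$. By convexity of the exponential, $e^{-2t(1-G)}\le G+(1-G)e^{-2t}$. As $\int_0^1e^{-2t}dt<\frac49$, we get $V(y)\le(1-y)(\frac49+\frac59G)$. Moreover $A(y)/y\le A(p)/p$, that is, $y\ge p(1+G)$. Hence
	$$
	y-V(y)\ge p(1+G)-\big(1-p(1+G)\big)\big(\tfrac49+\tfrac59G\big)\;,
	$$
	which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:variational}]
	{\bf Case 1: $1/e\le p\le\frac12$.} Here $0\le\tau<0.307$. Put $\kappa=(13p-4)/9$. By Lemma \ref{l:V}, $y-V(y)\ge\kappa$ on $[p,1]$. We claim that
	\begin{equation}\label{e:kappa}
		\kappa\ge1.8\,\tau p\qquad\text{and}\qquad \kappa\ge1.6\,\tau(1-p)\;.
	\end{equation}
	The tangent to the logarithm at $\frac12$ gives $\tau\le2p-0.693$. So it suffices to have
	$$
	-32.4p^2+24.2266p-4\ge0\qquad\text{and}\qquad 28.8p^2-25.7792p+5.9792\ge0\;.
	$$
	The first quadratic is concave and is positive at $0.36$ and at $0.5$. The second has negative discriminant. This proves \eqref{e:kappa}.

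	Since $\int_p^1(S-c/y)\,dy=c\tau$, the Cauchy--Schwarz inequality and \eqref{e:kappa} give
	\begin{equation}\label{e:light}
		\frac{\E}{2}\ge\frac{\kappa c^2\tau^2}{2(1-p)}\ge0.8\,p^2\tau^3(1-w)^2\ge0.8\,p^2\tau^3(0.84-1.2w)\;.
	\end{equation}
	Next, write $t_+=\max\{t,0\}$. If $\tau>0$, then every $\sigma\ge0$ satisfies
	$$
	\frac ue\,\sigma+0.9\,\tau\sigma^2\ge1.25\,\tau\sigma-\frac{(1.25\,\tau-u/e)_+^2}{3.6\,\tau}\;.
	$$
	The integral of the last fraction over $u\ge0$ is $1.25^3e\tau^2/10.8<0.492\,\tau^2$. By \eqref{e:kappa} we have $(p-V(p))/(2p)\ge0.9\tau$, and so
	\begin{equation}\label{e:heavy}
		\frac1e\int_0^1u\sigma+\frac{p-V(p)}{2p}\,v\ge1.25\,\tau w-0.492\,\tau^2-0.9\,\tau w^2\;.
	\end{equation}
	This also holds, trivially, when $\tau=0$. Finally, by Taylor's formula and $\frac14\tau^2\ge0.1\tau-0.01$,
	$$
	\frac{1}{2e^2p^2}=\frac{e^{-2\tau}}{2}\ge\frac12-\tau+\tau^2\Big(1-\frac23\tau+\frac14\tau^2\Big)\ge\frac12-\tau+\tau^2(0.99-0.6\,\tau)\;.
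	$$
	Combining this with Lemma \ref{l:identity}, \eqref{e:light}, \eqref{e:heavy} and $\frac12(1-1/e)>0.316$, we obtain
	\begin{equation}\label{e:case1}
		\frac1{p^2}\Big(\frac1{2e^2}-\F(S)\Big)\ge(0.498+0.072\,\tau)\,\tau^2-(0.75+0.96\,\tau^2)\,\tau w+(0.316+0.1\,\tau)\,w^2\;.
	\end{equation}
	For $0\le\tau\le0.307$ we have
	$$
	4(0.498+0.072\,\tau)(0.316+0.1\,\tau)-(0.75+0.96\,\tau^2)^2\ge(0.629+0.29\,\tau)-(0.5625+0.47\,\tau)>0.01\;.
	$$
	So the right side of \eqref{e:case1} is at least a positive absolute constant times $\tau^2+w^2$.

	\medskip
	{\bf Case 2: $0.18\le p\le1/e$.} Put $\eta=\frac94(\frac4{13}-p)_+$. We claim that $y-V(y)\ge-\eta$ on $[p,1]$. For $p\ge\frac4{13}$ this is immediate from Lemma \ref{l:V}. For $p\le\frac4{13}$, the bound in that lemma plus $\eta$ is an affine function of $p$. It is nonnegative at $p=\frac4{13}$, and at $p=0.18$ it is at least $0.102-0.196\,G+0.1\,G^2>0$. The claim follows.

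	We deduce that
	\begin{equation}\label{e:E2}
		\E\ge-0.16\,\eta(1-w)^2\;.
	\end{equation}
	This is clear if $\eta=0$, so assume $p<\frac4{13}$. As $V(y)\le1-y$, only $y\le\frac12$ can contribute negatively to $\E$. For $y\ge p$ we have $0\le S(y)\le c/p=1-w$, and hence $|S(y)-c/y|\le(1-w)\max\{p/y,\,1-p/y\}$. Splitting the range at $y=2p$ shows that the integral of the square of this maximum over $[p,\frac12]$ is at most $\frac p2+0.64^2(\frac12-2p)_+<0.16$. This proves \eqref{e:E2}.

	Since $0\le\sigma\le1$, we have $\int_0^1u\sigma\ge w^2/2$ and $v\le w(1-w)$. Lemma \ref{l:identity} now gives
	$$
	\F(S)\le(1-w)^2\varphi(p)+w(1-w)\Big(p^2+\frac{p\eta}{2}\Big),\qquad\text{where}\quad\varphi(p)=p^2\Big(\ln\frac1p-\frac12\Big)+0.08\,\eta\;.
	$$
	Here $p^2+p\eta/2\le e^{-2}$, since for $\eta>0$ it is at most $\frac98(\frac4{13})^2<0.11$. Therefore
	\begin{equation}\label{e:case2}
		\frac1{2e^2}-\F(S)\ge\frac{w^2}{2e^2}+(1-w)^2\Big(\frac1{2e^2}-\varphi(p)\Big)\;.
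	\end{equation}
	The function $p^2(\ln\frac1p-\frac12)$ is concave and strictly increasing on $[0.18,1/e]$, and it equals $1/(2e^2)=0.0676\ldots$ at $p=1/e$. Its tangent line at $p=\frac14$ has slope $0.193\ldots$, while $0.08\,\eta$ has slope $-0.18$ on $[0.18,\frac4{13}]$. So on this interval $\varphi$ is at most the value of that tangent line at $\frac4{13}$, which is $0.0665\ldots$\,. Thus $\varphi(p)\le1/(2e^2)$, with equality only at $p=1/e$.

	\medskip
	In both cases $\F(S)\le1/(2e^2)$. If $\F(S_n)\to1/(2e^2)$, then \eqref{e:case1} and \eqref{e:case2} show that $w\to0$ and $p\to1/e$. By Lemma \ref{l:V} we eventually have $y-V(y)\ge0.08$ on $[p,1]$, and then Lemma \ref{l:identity} shows that $\E\to0$. Hence $S_n\to S^*$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
	If the profile of $M$ has $p\ge0.18$, the upper bound follows from Theorems \ref{t:reduction} and \ref{t:variational}. Otherwise $M$ has $2cn^2<0.36n^2$ zeros. A copy of $\B$ is determined by its two off-diagonal zeros, so $N(M)\le0.0648\,n^4<n^4/(2e^2)$.

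	The lower bound is the construction of \cite{yuster-2026}. A one of $M^*_n$ in position $(xn,yn)$ lies in $(1+o(1))n^2/(e^2xy)$ copies, and the integral of $1/(xy)$ over $\{(x,y)\in[0,1]^2: xy>1/e\}$ is $\frac12$. So $d(\B,M_n^*)\to2/e^2$. Since $f(\B,n)$ is nonincreasing, it is always at least $2/e^2$.
\end{proof}

\section{Near-extremal matrices}\label{sec:stability}

\begin{proof}[Proof of Theorem \ref{t:stability}]
	Let $Z^*$ be the indicator function of $\{xy\le1/e\}$ in $[0,1]^2$, and let $Z_n$ be the step function indicating the zeros of $M_n$. We must show that $Z_n\to Z^*$ in $L^1$. We first do this up to reordering rows and columns.

	For large $n$ the profile of $M_n$ has $p\ge0.18$, by the proof of Theorem \ref{t:1}. So Theorems \ref{t:reduction} and \ref{t:variational} show that it tends to $S^*$. As $\B$ is symmetric, the same holds for the transpose of $M_n$. Let $\tilde Z_n$ be obtained from $Z_n$ by sorting the rows and the columns so that their sums $R_n$ and $S_n$ are nonincreasing. Thus $Z_n(x,y)=\tilde Z_n(\pi_n(x),\pi'_n(y))$ for measure-preserving bijections $\pi_n,\pi'_n$. Let $Z'_n$ be the indicator of $\{y\le R_n(x)\}$. Since $R_n\to S^*$, we have $Z_n'\to Z^*$. Since also $S_n\to S^*$,
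	$$
	\iint|\tilde Z_n-Z_n'|\,|y-R_n(x)|\,dy\,dx=\iint(\tilde Z_n-Z_n')\,y\,dy\,dx\to0\;.
	$$
	The left side is at least $\frac14\|\tilde Z_n-Z_n'\|_1^2$, so $\tilde Z_n\to Z^*$. Hence $Z_n$ is within $o(1)$ of $Z^*(\pi_n(x),\pi'_n(y))$.

	In particular, the copies of $\B$ in $Z^*(\pi_n(x),\pi'_n(y))$ have measure $1/(2e^2)-o(1)$. Since $Z^*$ is monotone, they correspond exactly to those copies in $Z^*$ whose two rows are kept in order by $\pi_n^{-1}$ and whose two columns are kept in order by $(\pi_n')^{-1}$. All the copies in $Z^*$ have measure $1/(2e^2)$, and the rows $x,x'$ of $Z^*$ carry copies of measure at least $|S^*(x)-S^*(x')|/e$. So the function $\rho_n=S^*\circ\pi_n$ satisfies
	$$
	\iint_{x<x'}\big(\rho_n(x')-\rho_n(x)\big)_+\,dx\,dx'\to0\;.
	$$
	For each $\theta$, the set $\{\rho_n>\theta\}$ has the same measure as the initial interval $\{S^*>\theta\}$. If their symmetric difference has measure $2\delta_\theta$, then the pairs $x<x'$ with $\rho_n(x)\le\theta<\rho_n(x')$ have measure at least $\delta_\theta^2$. Thus $\int_0^1\delta_\theta^2\,d\theta\to0$, and so $\|\rho_n-S^*\|_1=2\int_0^1\delta_\theta\,d\theta\to0$. This means that replacing $\pi_n$ by the identity changes $Z^*(\pi_n(x),\pi'_n(y))$ by $o(1)$ in $L^1$. The same argument applies to $\pi'_n$, and the theorem follows.
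\end{proof}

\section{Monotone hosts are not always optimal}\label{sec:counter}

The idea behind Theorem \ref{t:2} is as follows. In a monotone host, no row has a $2$ to the left of a $1$. This splits the problem for $H_k$ into an upper and a lower part, each of which can be solved asymptotically. We then show that it pays to insert, between the two parts, a few rows that do have a $2$ to the left of a $1$.

Both parts lead to the same variational problem. Let
$$
b=\frac{e^{-\pi/4}}{\sqrt2}=0.3223\ldots\,,\qquad
\beta^*(x)=\begin{cases}
	b\,e^{x/2}\big(\cos\frac x2+\sin\frac x2\big)&\text{for }0\le x\le\frac\pi2\,,\\
	1&\text{for }x\ge\frac\pi2\,.
\end{cases}
$$
The function $\beta^*$ is continuous and nondecreasing, with $\beta^*(0)=b$.

\begin{lemma}\label{l:beta}
	Every measurable $\beta:[0,\infty)\to[0,1]$ satisfies
	$$
	I(\beta):=\iint_{0<x<x'}\beta(x)\big(\beta(x')-\beta(x)\big)e^{-x'}\,dx\,dx'\le b^2\;.
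	$$
	Furthermore,
	\begin{equation}\label{e:beta}
		I(\beta^*)=b^2,\qquad\int_0^\infty\beta^*(x)e^{-x}dx=2b\,,\qquad\iint_{0<x<x'}\big(\beta^*(x')-\beta^*(x)\big)e^{-x'}dx\,dx'=2b^2\;.
	\end{equation}
\end{lemma}
\begin{proof}
	With $C(x)=\int_0^x\beta$ we have $I(\beta)=\int_0^\infty\beta(C-\beta)e^{-x}dx$. For $\beta^*$ and $x\le\pi/2$, the corresponding function is $C^*(x)=2b\,e^{x/2}\sin\frac x2$, which increases from $0$ to $1$. Define $U$ on $[0,1]$ by $U(C^*(x))=\beta^*(x)^2$, and put $U(s)=s$ for $s\ge1$. For $x\le\pi/2$ we have $U'(C^*)=2(\beta^*)'=2\beta^*-C^*$. So $U$ is continuously differentiable, and $U(s)=\frac14(s+U'(s))^2$ for $s\le1$. It follows that
	$$
	t\,\big(s+U'(s)-t\big)\le U(s)\qquad(s\ge0,\ 0\le t\le1)\;;
	$$
	for $s\ge1$ this reads $(1-t)(s-t)\ge0$. Therefore $\beta(C-\beta)e^{-x}\le-\frac{d}{dx}\big(e^{-x}U(C(x))\big)$, and integrating gives $I(\beta)\le U(0)=b^2$. Equality holds throughout for $\beta^*$.

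	For the other two identities, let $\Psi(x)=\int_x^\infty\beta^*(z)e^{-z}dz$. This equals $e^{-x}$ for $x\ge\pi/2$ and $2b\,e^{-x/2}\cos\frac x2$ for $x\le\pi/2$. So $\Psi(0)=2b$ and $\int_0^\infty\Psi=2b+2b^2$. The last integral in \eqref{e:beta} is $\int_0^\infty\Psi-\Psi(0)$.
\end{proof}

We use the lemma in the following form. If $\beta:(0,L)\to[0,1]$ is nondecreasing and $j\ge1$, then $(L-x')^j\le L^je^{-jx'/L}$ and a rescaling give
\begin{equation}\label{e:finite}
	\iint_{0<x<x'<L}\beta(x)\big(\beta(x')-\beta(x)\big)\frac{(L-x')^j}{j!}\,dx\,dx'\le\frac{b^2L^{j+2}}{j^2\,j!}\;.
\end{equation}

For a measurable $W:[0,1]^2\to\{0,1,2,3\}$, let $t(W)$ be the measure of the set of tuples $x_1<\cdots<x_h$, $y_1<\cdots<y_h$ with $W(x_i,y_j)=H_k(i,j)$ for all $i,j$. Sampling rows and columns from $W$ at random shows that $f(H_k)\ge (h!)^2\,t(W)$. Viewing a matrix as a step function shows that $f^*(H_k)\le(h!)^2\sup t(W)$, where the supremum is over monotone step functions $W$. So Theorem \ref{t:2} is implied by the next two lemmas. In both, $o(1)$ refers to $k\to\infty$, and
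$$
\Omega_k=\frac{64\,e^{-5}\,4^{-k}}{h^9\,(h-4)!\,((k-1)!)^2}\;.
$$

\begin{lemma}\label{l:upper}
	Uniformly over all monotone step functions $W$, we have $t(W)\le(1+o(1))\,b^4\,\Omega_k$.
\end{lemma}
\begin{proof}
	Fix the first two rows $x_1<x_2$ of a copy. Let $Y_0$ and $Y_1$ be the sets of $y$ with $W(x_2,y)=0$ and $W(x_2,y)=1$, respectively. Let $Y_2$ be the set of $y$ with $W(x_1,y)=2$ and $W(x_2,y)=3$. Their measures satisfy $a_0+a_1+a_2\le1$, and we may assume that all three are positive. In a copy, $y_1,y_2\in Y_0$, while $y_3,y_4\in Y_1$ and $y_5,\ldots,y_h\in Y_2$.

	By monotonicity, the rows $x\ge x_2$ that have a $1$ in some column of $Y_1$ form an interval with endpoints $x_2$ and $q$, say. The rows $x_3,\ldots,x_{k+2}$ lie in this interval. The rows $x_{k+3},\ldots,x_h$ have a $2$ in $Y_0$, which is to the left of $Y_1$, so they lie outside it, in $[q,1]$.

	For $x>q$, let $a_0\beta(x)$ be the measure of the set of $y\in Y_0$ with $W(x,y)\ne0$. These sets grow with $x$. Given $x_{k+3}=x$ and $x_{k+4}=x'$, the column $y_2$ lies in a set of measure $a_0\beta(x)$, and $y_1$ lies in a set of measure $a_0(\beta(x')-\beta(x))$. The last $k-1$ rows come after $x'$. By \eqref{e:finite} with $j=k-1$, the choices of $y_1,y_2,x_{k+3},\ldots,x_h$ have measure at most
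	$$
	\frac{a_0^2\,b^2(1-q)^{k+1}}{(k-1)^2(k-1)!}\;.
	$$
	Now apply the same argument upwards from $q$, to the sets of $y\in Y_1$ with $W(x,y)=1$, with $j=k-2$. It shows that the choices of $y_3,y_4,x_3,\ldots,x_{k+2}$ have measure at most
	$$
	\frac{a_1^2\,b^2(q-x_2)^{k}}{(k-2)^2(k-2)!}\;.
	$$
	The remaining columns contribute at most $a_2^{h-4}/(h-4)!$. By the weighted AM--GM inequality,
	$$
	(q-x_2)^k(1-q)^{k+1}\le(1+o(1))\,\frac{(1-x_2)^{h-2}}{2^{2k+1}}\,,\qquad a_0^2a_1^2a_2^{h-5}\le(1+o(1))\,\frac{16}{e^4h^4}\;.
	$$
	One factor of $a_2=a_2(x_1,x_2)$ remains. For each column $y$ there is a point $s$ such that $y\in Y_2$ implies $x_1\le s\le x_2$. Hence
	$$
	\iint_{x_1<x_2}a_2(x_1,x_2)(1-x_2)^{h-2}\,dx_1\,dx_2\le\max_{0\le s\le1}\frac{s(1-s)^{h-1}}{h-1}=\frac{1+o(1)}{eh^2}\;.
	$$
	Multiplying these bounds, and using $(k-2)^2(k-2)!\,(k-1)^2(k-1)!=(1+o(1))\,h^3((k-1)!)^2/8$, gives the lemma.
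\end{proof}

\begin{lemma}\label{l:lower}
	There are a constant $J>b^4$ and functions $W_k$ with $t(W_k)\ge(1-o(1))\,J\,\Omega_k$.
\end{lemma}
\begin{proof}
	Fix a small $\eps>0$, and define on the real line
	$$
	\beta(u)=\begin{cases}
		0&\text{for }u<-\eps/2\,,\\
		b/2&\text{for }|u|\le\eps/2\,,\\
		\beta^*(u-\eps/2)&\text{for }u>\eps/2\,,
	\end{cases}
	\qquad\qquad\alpha(u)=\beta(-u)\;.
	$$
	Write a row as $x=\frac12+\frac1{2h}+\frac uh$, so that $x\in[1/h,1]$ corresponds to $|u|\le k+1$. Define row $x$ of $W_k$ as follows. On the interval $[0,2/h)$, it is $2$ on the rightmost $\beta(u)$-fraction and $0$ elsewhere. On $[2/h,4/h)$, it is $1$ on the leftmost $\alpha(u)$-fraction and $3$ elsewhere. On $[4/h,1]$, it is $2$ if $x<1/h$ and $3$ otherwise. Every column of $W_k$ is nondecreasing, and for large $k$ the only rows that are not are those with $|u|\le\eps/2$.

	Let $u_1<u_2<u_3<u_4$ in $[-k-1,k+1]$ be the parameters of the rows $x_{k+1},\ldots,x_{k+4}$. The choices of $y_1,\ldots,y_4$ on which these four rows agree with $H_k$ have measure $16h^{-4}\,\Pi$, where
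	$$
	\Pi=\big(\alpha(u_1)-\alpha(u_2)\big)\big(\alpha(u_2)-\alpha(u_3)\big)\big(\beta(u_3)-\beta(u_2)\big)\big(\beta(u_4)-\beta(u_3)\big)\;.
	$$
	Each such choice extends to a copy of $H_k$ by any $x_1<1/h$, any $k-1$ rows between $1/h$ and $x_{k+1}$, any $k-1$ rows after $x_{k+4}$, and any $h-4$ columns in $[4/h,1]$. Hence
	$$
	t(W_k)\ge\frac{16}{h^9}\cdot\frac{(1-4/h)^{h-4}}{(h-4)!}\cdot\frac{\big(\frac{k+1}{h}\big)^{2k-2}}{((k-1)!)^2}\int\Pi\cdot\Big(1+\frac{u_1}{k+1}\Big)^{k-1}\Big(1-\frac{u_4}{k+1}\Big)^{k-1}du_1\cdots du_4\;.
	$$
	Since $\frac{k+1}{h}=\frac12(1-\frac1h)$, the factor before the integral is $(1+o(1))\,\Omega_k$. By Fatou's lemma, the lower limit of the integral is at least $\int\Pi\,e^{u_1-u_4}$, taken over all real $u_1<u_2<u_3<u_4$.

	We evaluate the last integral on three disjoint regions, using \eqref{e:beta}. The region $u_2<-\eps/2$, $u_3>\eps/2$ contributes $e^{-\eps}I(\beta^*)^2=e^{-\eps}b^4$. The region $u_2<-\eps/2$, $|u_3|\le\eps/2$, $u_4>\eps/2$ contributes
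	$$
	e^{-\eps}\,\eps\cdot\Big(b^2-\frac b2\cdot2b^2\Big)\cdot\frac b2\Big(2b-\frac b2\Big)=\frac34\,e^{-\eps}\,\eps\,b^4(1-b)\;.
	$$
	By symmetry, so does the region $u_1<-\eps/2$, $|u_2|\le\eps/2$, $u_3>\eps/2$. We may therefore take
	$$
	J=b^4e^{-\eps}\Big(1+\frac32(1-b)\,\eps\Big)\;.
	$$
	Since $b<\frac13$, we have $\frac32(1-b)>1$, and so $J>b^4$ when $\eps$ is small enough.
\end{proof}

Lemmas \ref{l:upper} and \ref{l:lower} give $f(H_k)\ge(J/b^4-o(1))f^*(H_k)$, which proves Theorem \ref{t:2}.

\end{document}
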